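\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}

\title[Infinite time blow-up for Gross-Neveu model]{Infinite time blow-up by concentration of charge for massive Gross-Neveu model in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Dirac equation, Gross-Neveu model, infinite time blow-up, concentration of charge, Melnikov condition (AMS subject classification. Primary: 35Q41; Secondary: 35B44, 35L60)}

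\begin{document}
\maketitle

\begin{abstract}
This paper concerns the large time behavior of global solutions to the massive Gross-Neveu equations in $\R^{1+1}$. For every mass, every period and every $k$, we construct a periodic $C^k$ solution whose entire charge collapses, at an exponential rate, onto finitely many points per period moving at the speed of light. Its $L^\infty$ norm and its $H^s$ norms, $0<s\le k$, are bounded below by growing exponentials for all times. No periodic solution grows faster than exponentially, and solutions of finite charge on the line grow at most polynomially.
\end{abstract}

\section{Introduction}

The Gross-Neveu model \cite{GN} in one space dimension is the system
\begin{equation}\label{eq}
\left\{\begin{array}{l}
i(u_t+u_x)=-mv+\Re(\overline uv)\,v,\\
i(v_t-v_x)=-mu+\Re(\overline uv)\,u,
\end{array}\right.
\end{equation}
with initial data
\begin{equation}\label{data}
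(u,v)|_{t=0}=(u_0(x),v_0(x)),
\end{equation}
where $(u,v)\in\mathbb C^2$ and $m\ge0$. The nonlinear terms derive from the potential $\frac14(\overline uv+u\overline v)^2$. Any other nonzero coupling constant is reduced to $\frac14$ by a scaling and, if necessary, by $(u,v)\mapsto(\overline u,-\overline v)$. The charge $\int(|u|^2+|v|^2)dx$ is conserved and critical for the scaling, while the energy has no sign.

Global existence for cubic Dirac equations on the line has been studied by many authors; see the survey \cite{Pel}, and \cite{Del,Candy} for the Thirring model. For (\ref{eq}) it is due to Huh \cite{Huh} in $H^s$, $s>1/2$, and to Zhang and Zhao \cite{ZZ} and Huh and Moon \cite{HM} in $L^2$; see also \cite{Sel}. Since the speed of propagation is finite, periodic data give global solutions as well. These proofs show that the charge does not concentrate in finite time, with bounds which deteriorate as $t\to\infty$. The large time behavior has been described for the massless equations on the line \cite{ZZ2}, and for the massive Thirring model with small or generic localized data \cite{CL,HLQ}. Upper bounds for Dirac equations with Yukawa interaction on compact manifolds are given in \cite{CM}. To our knowledge it has not been decided whether a global solution of (\ref{eq}) can concentrate its charge in infinite time, or whether its norms can grow exponentially.

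The second question belongs to Bourgain's problem on the growth of Sobolev norms for Hamiltonian equations on compact domains \cite{Bou}. Unbounded orbits are known, for instance, for some modified Schr\"odinger equations \cite{Hani} and for the Szeg\H o equation \cite{GG}. Exponential growth was found for integrable variants of the latter \cite{Xu,Thi}. Recently Chen constructed infinite cascades for the cubic half-wave and Schr\"odinger equations on tori \cite{Chen1,Chen2}, and a logarithmically concentrating solution of the focusing cubic Schr\"odinger equation on $\mathbb T^2$ \cite{Chen3}. We shall show that (\ref{eq}) has periodic solutions, with any prescribed finite smoothness, which lose all their charge into point masses exponentially fast.

The mechanism is easiest to see for $m=0$. Two pulses, each of constant phase, then collide in closed form. This is the Liouville case of the classical reduction of the massless model \cite{NP}. On a circle the pulses meet again and again, and each meeting pushes their charge towards their fronts by the same M\"obius map. The mass cannot be added as an ordinary perturbation. On every characteristic it creates a wave in quadrature with the pulse, which is amplified forever once the pulse has moved ahead. To remove these waves from regular data one needs a condition of Melnikov type on each characteristic near the front. Our main observation is that this condition can be written exactly: the integral of $\Re(\overline uv)$ should be the same on all these characteristics. In coordinates adapted to the pulses, this is an integral equation with a nearly positive kernel for the square root $\omega$ of the Jacobian of the change of coordinates. We take $\omega$ as an unknown and find it together with the solution by a fixed point argument. An exponential dichotomy along the fronts then gives the regularity.

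Our main theorem is the following.

\begin{theorem}\label{main}
For every integer $k\ge1$ and every $Q>0$ there is $m_*>0$ with the following property. If $m\ge0$, $\ell>0$ and $m\ell\le m_*$, then (\ref{eq}) has a solution $(u,v)\in C^k([0,\infty)\times\R)$, $\ell$-periodic in $x$ and with charge $Q$ per period, such that $v(t,x)=u(t,-x)$ and
\begin{equation}\label{conc}
\int\limits_{\{x\in[0,\ell]:\ {\rm dist}(x-t,\ell\Z)\ge Ce^{-\gamma t}\}}|u(t,x)|^2dx\le Ce^{-\gamma t},\qquad t\ge0,
\end{equation}
for some $\gamma,C>0$. Moreover, for all $t\ge0$ and $0<s\le k$,
\begin{equation}\label{growth}
\|u(t)\|_{L^\infty}\ge c\,e^{\gamma t/2},\qquad \|u(t)\|_{H^s(\R/\ell\Z)}\ge c_s\,e^{\gamma st},
\end{equation}
with $c,c_s>0$. In particular, taking $\ell=L/N$ with a large integer $N$, such solutions exist for every mass $m\ge0$ on every circle $\R/L\Z$.
\end{theorem}

An elementary estimate shows that this type of growth is the fastest possible, and that it requires the recurrence of collisions.

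\begin{theorem}\label{upper}
Let $(u,v)$ be a $C^k$ solution of (\ref{eq})--(\ref{data}), $k\ge1$, whose data are bounded with their derivatives up to order $k$. Put $\Gamma(t)=\sup_x\int_x^{x+2t}(|u_0|^2+|v_0|^2)$. Then
\[
\|(u,v)(t)\|_{C^k(\R)}\le C\big((1+t)e^{\Gamma(t)}\big)^{n_k},
\]
where $n_k$ depends only on $k$. Hence the growth is at most exponential for periodic data, and at most polynomial for data in $L^2(\R)$.
\end{theorem}

\begin{remark}
Cut off the data of Theorem \ref{main} outside an interval of length comparable to $R$. This gives data on the line, bounded in $C^k$ and with charge $O(R)$, whose solutions reach the size $e^{cR}$ at time $R$. So the exponential dependence on the charge in Theorem \ref{upper}, and in the pointwise estimates of \cite{Huh,ZZ}, cannot be removed.
\end{remark}

\begin{remark}
The rate $\gamma$ depends on $k$, and the total charge $NQ$ is large when $mL$ is large. For $m>0$ we do not obtain $C^\infty$ data. For $m=0$ they are given in Remark \ref{massless}.
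\end{remark}

Section 2 contains the proof of Theorem \ref{upper}, the estimates for one collision, the solution of the linearized problem for all collisions, and the construction of the weights $\omega$. In Section 3 we combine them to prove Theorem \ref{main}.

\section{Estimates on the collisions}

\subsection{Estimates along the characteristics}

Write $u\wedge v=\Im(\overline uv)$, $\xi=(t+x)/2$ and $\eta=(t-x)/2$. From now on $v$ stands for $i$ times the second component in (\ref{eq}). The equations become
\begin{equation}\label{null}
u_\xi=(m-u\wedge v)v,\qquad v_\eta=-(m-u\wedge v)u,
\end{equation}
and $(|u|^2)_\xi+(|v|^2)_\eta=0$. Differentiate the first equation $j$ times in $\eta$ and use the second to remove the derivatives of $v$. This gives
\begin{equation}\label{der}
\partial_\xi(\partial_\eta^ju)=-(\partial_\eta^ju\wedge v)v+R_j,
\end{equation}
where $R_0=mv$ and $R_j$ is a polynomial of degree at most $2j+3$ in the components of $v,u,\dots,\partial_\eta^{j-1}u$. A similar equation holds for $\partial_\xi^jv$.

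\medskip
{\it Proof of Theorem \ref{upper}.} As in \cite{Huh,ZZ}, integration of the conservation law over a characteristic triangle gives $\int|v|^2d\xi\le\Gamma(t)$ on every segment $\eta={\rm const}$ between the times $0$ and $t$. Gronwall's inequality in (\ref{der}) yields
\[
|\partial_\eta^ju|\le e^{\Gamma(t)}\Big(C+\int|R_j|d\xi\Big),\qquad \int|R_0|d\xi\le m\sqrt{t\Gamma(t)}.
\]
The same holds for $\partial_\xi^jv$. Induction on $j$ bounds these derivatives, and (\ref{null}) expresses all other derivatives through them. $\Box$

\subsection{The collision problem}

We fix an integer $k\ge2$ and a number $q>0$, and put
\[
\lambda=1+q^2,\quad\kappa=\log\lambda,\quad\theta_*=\arctan q,
\]
\[
d_0=1,\quad d_j=(2j+3)d_{j-1},\quad\delta=\frac1{8d_k}.
\]
We write $|f|_j=\sum_{i\le j}|f^{(i)}|$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Set
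\[
a(\sigma)=\frac{\sqrt q\,e^{\sigma/2}}{1+e^\sigma},\qquad X(\sigma)=\int_{-\infty}^\sigma a^2=\frac{qe^\sigma}{1+e^\sigma}.
\]
The translates of $a,X,\zeta$ defined by $\sigma\mapsto\sigma+n\kappa$ are denoted by $a_n,X_n,\zeta_n$. Note that $a\asymp e^{-|\sigma|/2}$ and $|a|_j\lesssim a$.

\begin{definition}
A positive function $\omega\in W^{k,\infty}(\R)$ with $\|\omega\|_{L^2}=1$ is called admissible if, for all $\sigma,\sigma'$,
\[
|\omega|_k\le K\omega,\qquad\omega(\sigma')\le Ke^{\delta|\sigma-\sigma'|}\omega(\sigma),\qquad K^{-1}e^{-\delta|\sigma|}\le\omega(\sigma)\le Ke^{-\varepsilon|\sigma|}.
\]
For such $\omega$ and $n\ge0$ we put
\[
b_n=\omega(-n\kappa),\qquad w_n=b_n\omega,\qquad\|z\|_n=\|z/w_n\|_{W^{k,\infty}}.
\]
\end{definition}

The constants $K$ and $\varepsilon\in(0,\delta)$ are fixed in Lemma \ref{weight} and depend only on $q$ and $k$. Implicit constants may depend on $q$ and $k$, but not on $n$, $m$ or $\omega$. The definition gives
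\begin{equation}\label{temp}
b_ne^{-\delta|\sigma+n\kappa|}\lesssim\omega(\sigma)\lesssim b_ne^{\delta|\sigma+n\kappa|},\qquad w_j\lesssim\lambda^{\delta|j-n|}w_n,
\end{equation}
and therefore
\begin{equation}\label{sums}
\|a_n\|_n\lesssim b_n^{-2},\quad\int a_n\omega\lesssim b_n,\quad\sum_{n\ge0}a_nb_n\lesssim\omega,\quad\sum_{n\ge0}b_n^2\lesssim1.
\end{equation}

We look for a solution of period $2$ in $x$ with $v(\xi,\eta)=iu(\eta,\xi)$. The square $[j,j+1]\times[l,l+1]$ of the $(\xi,\eta)$ plane, $j,l\in\Z$, is said to have level $n=j+l$. By periodicity the solution in a square depends only on the level. We use in the square the coordinates $(\tau,\sigma)\in\R^2$ and the unknowns $U,V$ given by
\begin{equation}\label{coord}
\xi-j=\int_{-\infty}^\tau\omega^2,\quad\eta-l=\int_{-\infty}^\sigma\omega^2,\quad U=\omega(\sigma)u,\quad V=\omega(\tau)v.
\end{equation}
The mass will be switched on during the first levels by the factor
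\[
\chi_n(\tau,\sigma)=\zeta\big(n-2+\zeta(\tau-1)+\zeta(\sigma-1)\big).
\]
Thus $\chi_0=0$, $\chi_n=1$ for $n\ge3$, and $\chi_n$ does not depend on $\sigma$ for $\sigma\le1$ or for $\sigma\ge2$. The $\chi_n$ fit together into one continuous function $\chi(\xi,\eta)$. On level $n$, the system (\ref{null}) with $m\chi$ in place of $m$ leads to the Goursat problem
\begin{equation}\label{G}
\left\{\begin{array}{l}
U_\tau=(\mu-S)V,\qquad V_\sigma=-(\mu-S)U,\\
S=U\wedge V,\qquad\mu=m\chi_n\omega(\tau)\omega(\sigma),\\
U(-\infty,\sigma)=f(\sigma),\qquad V(\tau,-\infty)=if(\tau).
\end{array}\right.
\end{equation}
The data for the next level are $\cS_nf=U(+\infty,\cdot)$.

We consider only solutions with $|U|\le P(\sigma)$ and $|V|\le P(\tau)$ for some $P\in L^2$. After enlarging $P$, the difference $(\dot U,\dot V)$ of two such solutions satisfies
\[
\partial_\tau|\dot U|^2+\partial_\sigma|\dot V|^2\le CP(\tau)^2|\dot U|^2+CP(\sigma)^2|\dot V|^2.
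\]
Integration over quadrants and Gronwall's inequality give uniqueness on every quadrant $\{\tau\le\tau_0,\ \sigma\le\sigma_0\}$. The same argument gives continuous dependence in $L^2$ on $f$ and $\omega$. By uniqueness $V(\tau,\sigma)=iU(\sigma,\tau)$. Together with the gauge invariance and the conservation law, this gives
\[
\cS_n(e^{i\theta}f)=e^{i\theta}\cS_nf,\qquad\|\cS_nf\|_{L^2}=\|f\|_{L^2}.
\]

\begin{lemma}\label{explicit}
Let $\mu=0$ and let $f$ be real on $(-\infty,\sigma_0]$. Put $V_0=if$, and let $e(\tau)$ solve $e'=-(e\wedge V_0)V_0$, $e(-\infty)=1$. Set $\varrho=e\wedge V_0$, $Y=\int_{-\infty}^\tau\varrho^2$ and $X_f=\int_{-\infty}^\sigma f^2$. Then for $\sigma\le\sigma_0$
\[
U=\frac{f(\sigma)e(\tau)}{1+X_fY},\qquad V=V_0(\tau)+\frac{X_f\,\varrho(\tau)e(\tau)}{1+X_fY}.
\]
\end{lemma}
{\it Proof.} For these functions $S=f(\sigma)\varrho(\tau)/(1+X_fY)$. Differentiation gives $U_\tau=-SV$ and $V_\sigma=SU$, and uniqueness applies. $\Box$

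\medskip
If $f$ is real on $\R$ and $\|f\|_{L^2}^2=q$, then $\varrho=f$ and $e=1-iY$. So for $\mu=0$
\begin{equation}\label{mob}
\cS_nf=e^{-i\theta_*}\frac{\sqrt\lambda\,f}{1+qX_f},\qquad\int_{-\infty}^\sigma|\cS_nf|^2=F(X_f):=\frac{\lambda X_f}{1+qX_f}.
\end{equation}
In particular $\cS_na_n=e^{-i\theta_*}a_{n+1}$ for $\mu=0$. The corresponding solution is
\begin{equation}\label{bg}
U_n^0=a_n(\sigma)\frac{1-iX_n(\tau)}{1+X_n(\sigma)X_n(\tau)},\quad V_n^0=a_n(\tau)\frac{i+X_n(\sigma)}{1+X_n(\sigma)X_n(\tau)},
\end{equation}
and
\[
S_n^0=U_n^0\wedge V_n^0=\frac{a_n(\sigma)a_n(\tau)}{1+X_n(\sigma)X_n(\tau)}>0.
\]

\begin{remark}\label{massless}
For $m=0$ these formulas also hold in the variables $(\xi,\eta)$. Take a real $f\in C_c^\infty(0,1)$ with $\|f\|_{L^2}^2=q$. The resulting solution is $C^\infty$, and its data on level $n$ are $e^{-in\theta_*}\lambda^{n/2}f/(1+q^{-1}(\lambda^n-1)X_f)$. Their charge concentrates at the left end of the support of $f$.
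\end{remark}

The next lemma gives the balance of the momentum density $h(f)=f\wedge f'$.

\begin{lemma}\label{mom}
For $\sigma\le1$, and for all $\sigma$ if $m=0$,
\[
h(\cS_nf)-h(f)=-m(\omega\Phi_n'-\omega'\Phi_n),\qquad\Phi_n(\sigma)=\int\chi_n\,\omega(\tau)S(\tau,\sigma)d\tau.
\]
\end{lemma}
{\it Proof.} Since $V_\sigma$ is a real multiple of $U$, we have $S_\sigma=U_\sigma\wedge V$. Therefore
\[
\partial_\tau(U\wedge U_\sigma)=-(\mu-S)S_\sigma+(\mu-S)_\sigma S=\mu_\sigma S-\mu S_\sigma.
\]
Integrate in $\tau$ and use $\partial_\sigma\chi_n=0$ for $\sigma\le1$. $\Box$

\begin{lemma}\label{cell}
If $m+\|z\|_n$ is small, then (\ref{G}) with $f=a_n+z$ has a solution, and for $j\le k$
\[
|\partial_\sigma^j(U-U_n^0)|\lesssim(m+\|z\|_n)w_n(\sigma),\qquad|\partial_\sigma^j(V-V_n^0)|\lesssim(m+\|z\|_n)w_n(\tau).
\]
Moreover, there is a real-linear operator $\cD_n$, independent of $m$, with
\[
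\|\cD_nz\|_n\lesssim\|z\|_n,\qquad\|\cS_nf-e^{-i\theta_*}a_{n+1}-\cD_nz\|_n\lesssim m+\|z\|_n^2.
\]
\end{lemma}
{\it Proof.} Put $U=U_n^0+w_n(\sigma)Z$ and $V=V_n^0+w_n(\tau)W$. Then
\[
Z_\tau=P_1(Z,W),\qquad W_\sigma=P_2(Z,W),
\]
where $P_1,P_2$ are polynomials of degree three in the components of $Z$ and $W$. Each coefficient of $P_1$ is a sum of products of three factors:
\begin{itemize}
\item a smooth bounded function of $X_n(\sigma)$, $X_n(\tau)$, $\chi_n$ and $b_n$;
\item one of $1$ and $b_na_n(\sigma)/\omega(\sigma)$;
\item one of $a_n(\tau)^2$, $a_n(\tau)\omega(\tau)/b_n$ and $\omega(\tau)^2$.
\end{itemize}
The terms coming from $\mu$, which include the whole constant term, carry in addition the factor $m$. The same is true of $P_2$ with $\sigma$ and $\tau$ exchanged. Let $g(\tau)=e^{-|\tau+n\kappa|/4}+\omega(\tau)^2$, which is uniformly bounded in $L^1\cap L^\infty$. By (\ref{temp}), the coefficients of $P_1$ and their $\sigma$-derivatives up to order $k$ are $O(g(\tau))$. Those of $P_2$ are $O(g(\sigma))$.

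Integrate the two equations from $-\infty$, and use the supremum norm with the weight $\exp(-C_0\int_{-\infty}^\tau g-C_0\int_{-\infty}^\sigma g)$. For a large fixed $C_0$ we get a contraction on a small ball, and $|Z|+|W|\lesssim m+\|z\|_n$. Suppose the $\sigma$-derivatives of order less than $j$ have been estimated. The second equation then bounds $\partial_\sigma^jW$. The first gives for $\partial_\sigma^jZ$ a linear differential equation in $\tau$ with coefficients $O(g(\tau))$, and Gronwall's inequality bounds it.

Define $\cD_nz$ by keeping only the linear terms without the factor $m$. The difference between the two solutions solves this linear system with zero data and with sources $O(m+\|z\|_n^2)g$. The same estimates apply to it. $\Box$

\subsection{Estimates on the linearized problem}

We first remove the phase and the charge. Let
\[
\cZ_n=\Big\{z:\ \|z\|_n<\infty,\quad\Im z(-n\kappa)=0,\quad\int a_n\Re z=0\Big\},
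\]
and let
\[
\Pi_nz=z-\Big(\frac1q\int a_n\Re z+i\,\frac{\Im z(-n\kappa)}{a(0)}\Big)a_n
\]
be the projection on $\cZ_n$. The coefficient of $a_n$ is $O(b_n^2\|z\|_n)$, so $\Pi_n$ is uniformly bounded by (\ref{sums}). If $f=e^{i\theta}(a_n+z)$ with $\|z\|_n$ small, then exactly one complex multiple $\cN_nf$ of $f$ lies in $a_n+\cZ_n$. The multiplier is $e^{-i\theta}(1+O(b_n^2\|z\|_n))$, and
\[
\|\cN_nf-a_n-\Pi_nz\|_n\lesssim\|z\|_n^2.
\]
For small $z\in\cZ_n$ we have $\|a_n+z\|_{L^2}^2=q+O(b_n^2\|z\|_n^2)$. We put
\[
f_n[z]=\sqrt q\,\frac{a_n+z}{\|a_n+z\|_{L^2}},\qquad\cT_nz=\cN_{n+1}\cS_nf_n[z]-a_{n+1}\in\cZ_{n+1}.
\]
Then $\|f_n[z]-a_n-z\|_n\lesssim\|z\|_n^2$. The norms $\|\cdot\|_n$ and $\|\cdot\|_{n+1}$ are uniformly equivalent. So Lemma \ref{cell} gives, with $L_n=\Pi_{n+1}e^{i\theta_*}\cD_n$,
\begin{equation}\label{TL}
\|L_nz\|_{n+1}\lesssim\|z\|_n,\qquad\|\cT_nz-L_nz\|_{n+1}\lesssim m+\|z\|_n^2.
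\end{equation}
For real functions define
\[
\cH_n\beta=a_n\beta'-a_n'\beta,\qquad I_nJ=a_n\int_{-n\kappa}^\sigma\frac J{a_n^2}.
\]
We have $\cH_nI_nJ=J$, and $I_n\cH_n\beta=\beta$ if $\beta(-n\kappa)=0$. Also $h(a_n+z)=\cH_n\Im z+h(z)$.

\begin{lemma}\label{struct}
Let $z\in\cZ_n$.

{\rm(i)} $\cH_{n+1}\Im L_nz=\cH_n\Im z$.

{\rm(ii)} If $z$ is real and $\int_{-\infty}^\sigma a_nz=a_n^2\varphi$, then $L_nz$ is real and $\int_{-\infty}^\sigma a_{n+1}L_nz=a_{n+1}^2\varphi$.
\end{lemma}
{\it Proof.} Take $m=0$, replace $z$ by $sz$, and let $s\to0$. By Lemma \ref{mom},
\[
h(a_{n+1}+\cT_n(sz))=(1+O(s))\,h(a_n+sz).
\]
The terms of order $s$ give (i). If $z$ is real, then $e^{i\theta_*}\cS_nf_n[sz]$ is real by (\ref{mob}). It has the same $L^2$ norm as $a_{n+1}$, so $\cN_{n+1}$ multiplies it by a real number $1+O(s^2)$. The terms of order $s$ in the second formula of (\ref{mob}) give (ii), because $F(X_n)=X_{n+1}$ implies $F'(X_n)=a_{n+1}^2/a_n^2$. $\Box$

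\medskip
We now solve the linear problem on all levels at once, up to an obstruction $M$.

\begin{lemma}\label{lin}
Let $G_n\in\cZ_n$ and $\|G_n\|_n\le A_0$ for $n\ge1$, and let $\varkappa$ be real with $|\varkappa|\le2/q$. Put
\[
M=\sum_{n\ge1}\cH_n\Im G_n,\qquad r_n=I_n\big((\zeta_n-\zeta_{n-1})M\big).
\]
Then $|M|\lesssim A_0$, and the formulas in the proof define $z_n\in\cZ_n$, $n\ge0$, such that $\|z_n\|_n\lesssim A_0$,
\begin{equation}\label{lineq}
z_{n+1}+ir_{n+1}=L_nz_n+G_{n+1},
\end{equation}
\begin{equation}\label{init}
\Im z_0=-I_0(\zeta M),\qquad\Re z_0=\varkappa\,\Im z_0\quad\mbox{for }\sigma\ge1.
\end{equation}
\end{lemma}
{\it Proof.} We may take $A_0=1$. Write $z_n=\alpha_n+i\beta_n$.

Let $H_n=\cH_n\Im G_n$. Then $|H_n|_{k-1}\lesssim a_nw_n$, and $|M|\lesssim1$ by (\ref{sums}). Put
\[
J_n=(1-\zeta_n)\sum_{1\le j\le n}H_j-\zeta_n\sum_{j>n}H_j,\qquad\beta_n=I_nJ_n.
\]
We have $a_j\lesssim\lambda^{-|j-n|/2}a_n$ for $j\le n$ on the support of $1-\zeta_n$, and for $j>n$ on the support of $\zeta_n$. Hence $|J_n|_{k-1}\lesssim a_nw_n$ by (\ref{temp}). The function $1/a_n$ grows at the rate $1/2>\delta$ away from $-n\kappa$, so $\|\beta_n\|_n\lesssim1$. Moreover $J_0=-\zeta M$ and
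\[
J_{n+1}=J_n+H_{n+1}-(\zeta_{n+1}-\zeta_n)M.
\]
By Lemma \ref{struct}(i), the imaginary part of (\ref{lineq}) holds for every choice of real $\alpha_n\in\cZ_n$.

For the real part put
\[
\widetilde G_{n+1}=\Re\big(L_n(i\beta_n)+G_{n+1}\big),\qquad\gamma_n=a_n^{-2}\int_{-\infty}^\sigma a_n\widetilde G_n=-a_n^{-2}\int_\sigma^\infty a_n\widetilde G_n.
\]
Using the first integral for $\sigma\le-n\kappa$ and the second otherwise, we find $|\gamma_n|_{k+1}\lesssim w_n/a_n$. Define
\[
\varphi_n=-\frac{\varkappa\zeta}{a^2}\int_\sigma^\infty a\beta_0+\sum_{1\le j\le n}\zeta_j\gamma_j-\sum_{j>n}(1-\zeta_j)\gamma_j,\qquad\alpha_n=\frac{(a_n^2\varphi_n)'}{a_n}.
\]
On the support of the $j$-th term we have $1/a_j\lesssim\lambda^{-|j-n|/2}/a_n$; the first term corresponds to $j=0$. Thus $|\varphi_n|_{k+1}\lesssim w_n/a_n$, which gives $\|\alpha_n\|_n\lesssim1$ and $\int a_n\alpha_n=0$. Since $\varphi_{n+1}-\varphi_n=\gamma_{n+1}$, Lemma \ref{struct}(ii) gives the real part of (\ref{lineq}). For $n=0$ and $\sigma\ge1$ only the first term of $\varphi_0$ remains, and $\alpha_0=\varkappa\beta_0$. $\Box$

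\subsection{Construction of the weights}

Consider the integral operators on $\R$ with the positive kernels
\[
T(\sigma,\tau)=\sum_{n\in\Z}S_n^0(\tau,\sigma),\qquad T_+(\sigma,\tau)=\sum_{n\ge0}\chi_nS_n^0(\tau,\sigma).
\]
The kernel $T$ is symmetric and invariant under $(\sigma,\tau)\mapsto(\sigma+\kappa,\tau+\kappa)$. From (\ref{bg}),
\begin{equation}\label{ker}
T\lesssim(1+|\sigma-\tau|)e^{-|\sigma-\tau|/2},\qquad0\le T-T_+\lesssim e^{(\sigma+\tau)/2},\qquad|\partial_\sigma^jT_+|\lesssim T_+.
\end{equation}
For the last inequality, note that the terms $n=1,2$ and their derivatives are bounded by a multiple of $S_3^0$.

\begin{lemma}\label{weight}
There are $\varepsilon\in(0,\delta)$ and $K,\Lambda_*,\nu>0$, depending only on $q$ and $k$, such that every real $p$ with $\|p\|_{W^{k,\infty}}\le\nu$ determines an admissible weight $\omega=\omega[p]$ satisfying
\[
(\Lambda_*-p)\omega=T_+\omega\qquad\mbox{for }\sigma\le1.
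\]
The map $p\mapsto\omega[p]$ is continuous for locally uniform convergence.
\end{lemma}
{\it Proof.} For $|\theta|<1/2$, the operator $e^{-\theta\sigma}Te^{\theta\tau}$ acts on $\kappa$-periodic functions with a positive continuous kernel. By the Perron-Jentzsch theorem \cite{KR}, such an operator has a positive eigenfunction whose eigenvalue is the spectral radius. Thus
\[
T\phi_\theta=\Lambda(\theta)\phi_\theta,\qquad e^{-\theta\sigma}\phi_\theta\mbox{ positive and $\kappa$-periodic}.
\]
The symmetry of $T$ gives $\Lambda(-\theta)=\Lambda(\theta)$. Suppose $e^{-\theta\sigma}\psi$ is continuous, positive and $\kappa$-periodic, and $T\psi<c\psi$. Then $\Lambda(\theta)<c$, as one sees at a maximum of $\phi_\theta/\psi$. Taking $\psi=(\phi_\delta\phi_{-\delta})^{1/2}$ and using the strict Cauchy-Schwarz inequality, we get $\Lambda(0)<\Lambda(\delta)$. Taking $\psi=e^{\theta\sigma}\phi_0$, we get $\Lambda(\theta)\le\Lambda(0)+O(|\theta|)$. So we can fix $\varepsilon\in(0,\delta)$ with $\Lambda(\varepsilon)<\Lambda(\delta)$. Put
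\[
\Lambda_*=\tfrac12(\Lambda(\varepsilon)+\Lambda(\delta)),\qquad\nu=\tfrac14(\Lambda(\delta)-\Lambda(\varepsilon)).
\]

The function $\bar\phi=\min(\phi_\varepsilon,\phi_{-\varepsilon})\asymp e^{-\varepsilon|\sigma|}$ satisfies $T_+\bar\phi\le\Lambda(\varepsilon)\bar\phi$, and $\Lambda(\varepsilon)<\Lambda_*-\nu$. Hence the Neumann series solves
\[
(\Lambda_*-p)y=T_+y+\zeta(\sigma-1)e^{-\varepsilon\sigma},\qquad0<y\lesssim e^{-\varepsilon|\sigma|}.
\]
It converges uniformly in $p$, so $y$ depends continuously on $p$. The equation gives $y\ge c_Re^{-\varepsilon\sigma}$ on every half-line $\sigma\ge-R$. With (\ref{ker}) it also gives $|y|_k\lesssim y$.

It remains to prove that
\begin{equation}\label{harn}
y(\sigma')\gtrsim e^{-\delta|\sigma'-\sigma|}y(\sigma).
\end{equation}
Since $y\asymp e^{-\varepsilon\sigma}$ for $\sigma\ge0$, it suffices to take $\sigma\le0$. Let
\[
g(\sigma')=\min\Big(\frac{\phi_\delta(\sigma')}{\phi_\delta(\sigma)},\frac{\phi_{-\delta}(\sigma')}{\phi_{-\delta}(\sigma)}\Big)\asymp e^{-\delta|\sigma'-\sigma|},
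\]
and $\Omega=\{\sigma':\ \sigma'\le-R,\ |\sigma'-\sigma|\ge R\}$. Let $R$ be large, independently of $\sigma$. For $\sigma'\in\Omega$, the minimum is attained by the same function on the whole interval $|\tau-\sigma'|\le R/2$. By (\ref{ker}), restricting the integral to this interval and replacing $T$ by $T_+$ there cause relative errors which tend to zero as $R\to\infty$. So for a fixed large $R$,
\[
T_+g\ge(\Lambda(\delta)-\nu)g=(\Lambda_*+\nu)g\qquad\mbox{on }\Omega.
\]
Outside $\Omega$ we have $c\,y(\sigma)g\le y$ for a fixed $c>0$. This follows from $|y'|\lesssim y$ when $|\sigma'-\sigma|\le R$, and from the lower bound on $y$ when $\sigma'\ge-R$. Hence $\psi=(c\,y(\sigma)g-y)_+$ satisfies $(\Lambda_*-\nu)\psi\le T_+\psi$ on $\R$. As $\psi$ is bounded by a multiple of $\bar\phi$, iteration gives $\psi=0$. This proves (\ref{harn}), and $\omega=y/\|y\|_{L^2}$ has the required properties. $\Box$

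\section{Proof of Theorem \ref{main}}

\subsection{Existence of solution}

Let $A$ be a constant to be chosen. Let $\cK$ be the set of all $(p,\hat z_0,\hat z_1,\dots)$ with $p$ real and
\[
\|p\|_{W^{k,\infty}}\le\nu,\qquad\|\hat z_n\|_{W^{k,\infty}}\le Am.
\]
With the topology of locally uniform convergence of each component, $\cK$ is a compact convex subset of a Fr\'echet space. For a point of $\cK$ put
\[
\omega=\omega[p],\qquad z_n=\Pi_n(w_n\hat z_n),\qquad f_n=f_n[z_n],\qquad G_{n+1}=\cT_nz_n-L_nz_n.
\]
Let $(U_n,V_n)$ solve (\ref{G}) with data $f_n$, and let $S_n=U_n\wedge V_n$. Let $e$ be the solution of the differential equation in Lemma \ref{explicit} with $V_0=if_0$, and set
\[
e_*=e(+\infty)=1-iq+O(Am),\qquad\varkappa=\Re e_*/\Im e_*.
\]
Lemma \ref{lin} applied to $G_n$ and $\varkappa$ gives a sequence, which we call $\tilde z_n$. Finally let
\[
E(\sigma)=\sum_{n\ge0}\int\chi_n\,\omega(\tau)(S_n-S_n^0)\,d\tau.
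\]
We define $\Psi(p,\hat z_0,\hat z_1,\dots)=(E/\omega,\ \tilde z_0/w_0,\ \tilde z_1/w_1,\dots)$.

\begin{proposition}\label{fix}
There is $A$ such that $\Psi$ has a fixed point in $\cK$ for all small $m\ge0$.
\end{proposition}
{\it Proof.} By (\ref{TL}) and Lemma \ref{lin}, $\|\tilde z_n\|_n\le C_1(m+A^2m^2)$ with $C_1$ independent of $A$. We take $A=2C_1$ and $A^2m\le1$. From now on constants may depend on $A$. By Lemma \ref{cell}, for $j\le k$,
\[
|\partial_\sigma^j(S_n-S_n^0)|\lesssim m\big(w_n(\sigma)a_n(\tau)+a_n(\sigma)w_n(\tau)+w_n(\sigma)w_n(\tau)\big).
\]
So (\ref{sums}) gives
\[
|E|_k\lesssim m\sum_{n\ge0}(b_n^2\omega+a_nb_n)\lesssim m\omega.
\]
Thus $\Psi(\cK)\subset\cK$ for small $m$.

Consider a convergent sequence in $\cK$. The weights converge locally uniformly and in $L^2$, and so do $z_n$ and $f_n$ for each $n$. By the continuous dependence in $L^2$ for (\ref{G}) and for its linearization, $\varkappa$ converges, and $G_n$ and each term of $E$ converge in $L^1_{loc}$. They are bounded in $W^{k,\infty}$, so they converge in $C^1_{loc}$. For $\sigma$ in a compact set, the bound $\omega\le Ke^{-\varepsilon|\sigma|}$ provides common majorants for the series and integrals in $E$ and in the proof of Lemma \ref{lin}. Hence each component of $\Psi$ converges pointwise, and by its $W^{k,\infty}$ bound locally uniformly. So $\Psi$ is continuous, and the Schauder-Tychonoff theorem applies. $\Box$

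\medskip
At the fixed point, $w_n\hat z_n=\tilde z_n\in\cZ_n$. Therefore $z_n=\tilde z_n$ and $\|z_n\|_n\lesssim m$. Put $F_n=a_n+z_n$ and $g_{n+1}=\cS_nf_n$. Then (\ref{lineq}) says that
\begin{equation}\label{mis}
\cN_ng_n=F_n+ir_n,\qquad n\ge1.
\end{equation}
Also $E=p\omega$, so Lemma \ref{weight} gives the exact identity
\begin{equation}\label{mel}
\sum_{n\ge0}\Phi_n=T_+\omega+E=\Lambda_*\omega\qquad\mbox{for }\sigma\le1.
\end{equation}
This is the Melnikov condition mentioned in the introduction. We show that it removes the obstruction.

\begin{proposition}\label{vanish}
For small $m$, we have $M=0$ on $(-\infty,1]$, and hence $r_n=0$ for all $n\ge1$.
\end{proposition}
{\it Proof.} Let $\fm=\sup_{\sigma\le1}|M|\lesssim m$. Throughout the proof $\sigma\le1$. We have
\begin{equation}\label{hF}
|h(F_n)|\lesssim ma_nw_n+m^2w_n^2,\qquad\sum_{n\ge0}|h(F_n)|\lesssim m.
\end{equation}
The series in (\ref{mel}) can be differentiated term by term, and $\omega(\Lambda_*\omega)'-\omega'\Lambda_*\omega=0$. So Lemma \ref{mom} gives $\sum_{n\ge0}(h(g_{n+1})-h(f_n))=0$. Since $h(f_n)\to0$ by (\ref{hF}), we obtain
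\begin{equation}\label{tele}
\sum_{n\ge1}\big(h(g_n)-h(f_n)\big)=h(f_0).
\end{equation}

Both $f_n$ and $g_n$ have $L^2$ norm $\sqrt q$. By (\ref{mis}),
\[
h(f_n)=\frac{q\,h(F_n)}{\|F_n\|_{L^2}^2},\qquad h(g_n)=\frac{q\,h(F_n+ir_n)}{\|F_n+ir_n\|_{L^2}^2}.
\]
The function $\zeta_n-\zeta_{n-1}$ is supported in $[-n\kappa,\,1-(n-1)\kappa]\subset(-\infty,1]$. Hence $|r_n|_1\lesssim\fm\,a_n$ on $\R$. It follows that
\[
\|F_n\|_{L^2}^2=q+O(m^2),\qquad\|F_n+ir_n\|_{L^2}^2=\|F_n\|_{L^2}^2+O(m\fm).
\]
With $\alpha_n=\Re z_n$ we also have
\[
h(F_n+ir_n)=h(F_n)+(\zeta_n-\zeta_{n-1})M+\alpha_nr_n'-\alpha_n'r_n.
\]
Therefore
\[
h(g_n)-h(f_n)=(\zeta_n-\zeta_{n-1})M+O(m\fm)\big(a_n^2+a_nw_n+|h(F_n)|\big),
\]
and the left side of (\ref{tele}) equals $(1-\zeta)M+O(m\fm)$. By (\ref{init}), $|\Im z_0|_1\lesssim\fm$ for $\sigma\le1$, and the right side equals $-\zeta M+O(m\fm)$. Thus $\fm\lesssim m\fm$, which forces $\fm=0$. $\Box$

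\medskip
By (\ref{mis}), $g_{n+1}$ is now a complex multiple of $f_{n+1}$ with the same norm. So there are real numbers $\theta_n$ with
\[
\theta_0=0,\qquad\theta_{n+1}-\theta_n=-\theta_*+O(m),\qquad\cS_n(e^{i\theta_n}f_n)=e^{i\theta_{n+1}}f_{n+1}.
\]
On each square of level $n\ge0$ define $(u,v)$ from $e^{i\theta_n}(U_n,V_n)$ by (\ref{coord}). Then $u$ is continuous along the lines $\eta={\rm const}$, and $v$ along the lines $\xi={\rm const}$. Hence $(u,v)$ is a periodic weak solution of (\ref{null}) with mass $m\chi$, and $\chi=1$ for $t\ge5$. Since $\partial_\eta=\omega^{-2}\partial_\sigma$, Lemma \ref{cell} gives on level $n$
\begin{equation}\label{conormal}
|\partial_\eta^ju|\lesssim(a_n+w_n)\,\omega^{-1-2j}\quad(j\le k),\qquad|u|+|v|\lesssim b_n^{-1}\lesssim\lambda^{\delta n},
\end{equation}
where the functions in the first bound are evaluated at $\sigma$. Moreover $\int|v|^2d\xi\lesssim1$ across each square.

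\subsection{Regularity of solution and proof of main result}

The first bound in (\ref{conormal}) degenerates on the lines $\eta\in\Z$, which carry the fronts. To cross them we use the real-linear map
\[
By=e^{i\theta_*}(y-iq\,\Re y),\qquad y\in\mathbb C.
\]
It is hyperbolic, since $B1=\lambda^{1/2}$ and $B(1+iq)=\lambda^{-1/2}(1+iq)$.

\begin{lemma}\label{dich}
Suppose that $y_{n+1}=B_ny_n+s_n$ for $1\le n<N$, and that $\|B_n-B\|$ and $|e_1-\sqrt\lambda|$ are smaller than a constant depending only on $q$. Then
\[
|y_n|\lesssim\lambda^{-n/4}|y_1\wedge e_1|+\sum_{1\le j<N}\lambda^{-|n-j|/4}|s_j|+\lambda^{-(N-n)/4}|y_N|.
\]
\end{lemma}
{\it Proof.} Let $\epsilon_0$ bound the two small quantities. Write $y_n=y_n^++(1+iq)y_n^-$ with real $y_n^\pm$. Then $|y_1^-|\lesssim|y_1\wedge e_1|+\epsilon_0|y_1|$. Solve for $y^-$ forward from $n=1$ and for $y^+$ backward from $n=N$, treating $(B_n-B)y_n$ as a source. This gives
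\[
|y_n|\lesssim\lambda^{-n/2}|y_1\wedge e_1|+\sum_{j<N}\lambda^{-|n-j|/2}(|s_j|+\epsilon_0|y_j|)+\lambda^{-(N-n)/2}|y_N|.
\]
The right side $\Theta_n$ of the claimed estimate satisfies $\Theta_j\le\lambda^{|n-j|/4}\Theta_n$. So the terms with $\epsilon_0$ are absorbed on taking the maximum of $|y_n|/\Theta_n$. $\Box$

\begin{proposition}\label{reg}
For small $m$, $(u,v)\in W^{k,\infty}_{loc}(\{t>5\})$.
\end{proposition}
{\it Proof.} We study the lines $\eta={\rm const}$ with $0<|\eta|<\eta_0$ and $\xi\ge1$. The segment $n\le\xi\le n+1$ lies on level $n$ if $\eta>0$, and then $\sigma\to-\infty$ as $\eta\to0$. It lies on level $n-1$ if $\eta<0$, and then $\sigma\to+\infty$ as $\eta\to0$. For small $\eta_0$, $\chi$ does not depend on $\eta$ in this strip, so (\ref{der}) holds with $m\chi$ in place of $m$. Put
\[
y_n=e^{-i\theta_n}\partial_\eta^ju(n,\eta).
\]
Then $y_{n+1}=B_ny_n+s_n$, where $B_n$ comes from the homogeneous part of (\ref{der}) and $|s_n|\lesssim\int_n^{n+1}|R_j|d\xi$. For $j=k$ this and what follows are understood for almost every $\eta$.

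{\it Step 1. The maps $B_n$.} If $V=i\psi(\tau)$ with $\psi$ real and $\|\psi\|_{L^2}^2=q$, the flow of $y_\tau=-(y\wedge V)V$ from $-\infty$ to $+\infty$ is $y\mapsto y-iq\Re y$. This flow depends continuously on $V\in L^2$. By (\ref{bg}), $V_n^0\to ia_n$ in $L^2(d\tau)$ as $\sigma+n\kappa\to-\infty$. As $\sigma+n\kappa\to+\infty$,
\[
e^{i\theta_*}V_{n-1}^0\to\frac{i\sqrt\lambda\,a_{n-1}}{1+qX_{n-1}},
\]
which has the same form $i\psi$. Also $\|V_n-V_n^0\|_{L^2(d\tau)}\lesssim m$. So we can fix a large $\sigma_0$ such that, for small $m$ and $\eta_0$, the map $B_n$ is as close to $B$ as Lemma \ref{dich} requires in the following cases:
\begin{itemize}
\item $\eta<0$ and all $n\ge1$;
\item $\eta>0$ and $1\le n<N(\eta)$, where $N(\eta)\ge2$ is the first integer with $\sigma+N\kappa>-\sigma_0$.
\end{itemize}

{\it Step 2. The values at $\xi=1$.} Put $e_1=e^{-i\theta_1}e_*=\sqrt\lambda+O(m)$. On level $0$ we have $\mu=0$, and $f_0$ is real for $\sigma\le0$ by (\ref{init}). So Lemma \ref{explicit} gives $u(1,\eta)\wedge e_*=0$ for $0<\eta<\eta_0$. For $\eta<0$ we have $u(1,\eta)=f_0/\omega$, and $z_0\wedge e_*=0$ for $\sigma\ge1$ by the choice of $\varkappa$. Thus $u\wedge e_*$ is a constant multiple of $a/\omega$, and
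\[
|\partial_\eta^ju(1,\eta)\wedge e_*|\lesssim e^{-\sigma/2+(2j+1)\delta\sigma},\qquad j\le k.
\]
Since $(2k+1)\delta\le1/8$, we conclude that $y_1\wedge e_1$ is bounded and tends to $0$ as $\eta\to0$ from either side.

{\it Step 3. Bounds on each side.} We claim that for $j\le k$
\begin{equation}\label{claim}
|\partial_\eta^ju|\lesssim\lambda^{d_j\delta n}\qquad\mbox{for }n\le\xi\le n+1,\quad0<|\eta|<\eta_0.
\end{equation}
The case $j=0$ is in (\ref{conormal}). If (\ref{claim}) holds up to order $j-1$, then $|R_j|\lesssim\lambda^{d_j\delta n}$ by the definition of $d_j$. Recall that $d_j\delta\le1/8$.

For a fixed $\eta<0$, the sequence $y_n$ is bounded by (\ref{conormal}). Lemma \ref{dich} with $N\to\infty$ gives $|y_n|\lesssim\lambda^{d_j\delta n}$, uniformly in $\eta$. For $\eta>0$ and $n\ge N(\eta)$ we have $|\sigma|\le n\kappa+\sigma_0$, so (\ref{conormal}) gives
\[
|y_n|\lesssim\lambda^{(2j+1)\delta n}\le\lambda^{d_j\delta n}.
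\]
Lemma \ref{dich} with $N=N(\eta)$ extends this bound to $n<N(\eta)$. Gronwall's inequality in (\ref{der}) gives (\ref{claim}) between the integers.

{\it Step 4. There are no jumps.} By (\ref{claim}), the functions $\partial_\eta^ju$ with $j<k$ have limits as $\eta\to\pm0$. By (\ref{null}), $v$ is Lipschitz in $\eta$ across $\eta=0$. Suppose that the derivatives of $u$ of order less than $j$ have no jump. Then $R_j$ has no jump, and the jump of $\partial_\eta^ju$ solves the homogeneous part of (\ref{der}) on $\eta=0$. The corresponding maps $B_n$ are limits of those for $\eta<0$. The jump is $O(\lambda^{n/8})$, and at $\xi=1$ it is parallel to $e_*$ by Step 2. Lemma \ref{dich} with $N\to\infty$ shows that it vanishes.

By induction, periodicity and (\ref{conormal}), the distributions $\partial_\eta^ju$, $j\le k$, are locally bounded for $t>1$. By symmetry so are $\partial_\xi^jv$. For $t>5$ the equations (\ref{null}) give the remaining derivatives of order at most $k$, by induction on the order. $\Box$

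\medskip
{\bf Proof of Theorem \ref{main}:} We carry out the construction with $k+1$ in place of $k$ and with $q=Q/4$. For all small $m\ge0$, Proposition \ref{reg} gives a $C^k$ solution of (\ref{eq}) for $t\ge6$, with period $2$. In the variables of (\ref{eq}) its symmetry reads $v(t,x)=u(t,-x)$. The flux of charge through the two incoming sides of a square is $2q$. On a line $t={\rm const}$ we have $dx=2|d\eta|=2|d\xi|$. So the charge per period is $4q=Q$, and half of it is carried by $u$.

Fix $t\ge6$ and let $0<\eta<1$, that is, $t-2<x<t$. These points lie on levels $n$ with $|n-t|\le2$. There $|u|^2d\eta=|U_n|^2d\sigma$ and $|U_n|\lesssim a_n(\sigma)+w_n(\sigma)$. Hence the part of the period where $\sigma\ge-\kappa t/2$ satisfies
\[
\int_{\sigma\ge-\kappa t/2}|u|^2dx\lesssim e^{-\kappa t/2}+e^{-2\varepsilon\kappa t}\lesssim e^{-\varepsilon\kappa t}.
\]
The remaining part is an interval ending at $x=t$, of length
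\[
2\int_{-\infty}^{-\kappa t/2}\omega^2\lesssim e^{-\varepsilon\kappa t}.
\]
Replacing $t$ by $t+6$, we obtain (\ref{conc}) for $\ell=2$ with $\gamma=\varepsilon\kappa$.

For large $t$, $u$ thus has charge at least $Q/4$ on an interval of length $O(e^{-\gamma t})$. This gives the first bound in (\ref{growth}). For $0<s<1/2$, H\"older's inequality and the embedding $H^s\subset L^{2/(1-2s)}$ give the second. For $1/2\le s\le k$ it follows by interpolation between $L^2$ and $H^s$, since $\|u(t)\|_{L^2}$ is constant. For bounded $t$ both bounds follow from the conservation of $\|u(t)\|_{L^2}$.

Finally, the scaling $(u,v)\mapsto c^{1/2}(u,v)(ct,cx)$ multiplies the mass by $c$, divides the period by $c$, and preserves the charge per period. With $c=2/\ell$ it gives the theorem for every $\ell$, provided $m\ell$ is small. $\Box$

\end{document}
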